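\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu| #1 |\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Th}{\mathcal{T}_h}
\DeclareMathOperator{\diag}{diag}

\title{Parameter-robust preconditioning for hybridizable discretizations without a lifting condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Static condensation can destroy the robustness of a preconditioner. Henr\'iquez, Lee, and Rhebergen (SIAM J. Sci. Comput., 47(6):A3212--A3238, 2025) showed that uniform bounds survive condensation exactly when a lifting condition holds. We remove the need for this condition by adding an explicit term to the condensed preconditioner. The eigenvalues of the preconditioned reduced system then lie in the same two intervals as those of the preconditioned full system, however close to singular the cell problems are. When the full preconditioner is assembled cell by cell, so is the new term. For saddle point problems we also give a block diagonal version that needs no eigenvalue computations. For the uncorrected preconditioner we replace the known quadratic dependence on the lifting constant by a sharp linear one, and we prove that the lifting condition is equivalent to uniform stability of the cell problems. As applications, we repair a non-robust preconditioner for the Darcy equations and find the exact dependence of a Stokes preconditioner on the penalty and grad-div parameters.
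\end{abstract}

\section{Introduction}
\label{s:intro}

Hybrid mixed methods \cite{AB}, hybridizable discontinuous Galerkin (HDG) methods \cite{CGL}, and hybrid high-order methods \cite{DE} have unknowns on the cells and on the faces of a mesh. The cell unknowns are removed by static condensation, and only a reduced system for the face unknowns is solved globally. Block preconditioners for such systems have been derived one problem at a time, for instance for the Stokes equations \cite{RW18,RW22}, for generalized Stokes and elasticity \cite{FK}, and for Biot's model \cite{KLLS}.

When a problem depends on parameters, a standard way to precondition the full matrix $A$ is that of Mardal and Winther \cite{MW}. One finds an inner product, with matrix $P$, in which $A$ has parameter-independent boundedness and inf-sup constants $c_b$ and $c_i$. The condition number then satisfies $\kappa(P^{-1}A)\le c_b/c_i$. Henr\'iquez, Lee, and Rhebergen asked whether the Schur complement $S_P$ of $P$ preconditions the Schur complement $S_A$ of $A$. Their main theorem \cite[Theorem~1]{HLR} states that $S_P^{-1}S_A$ and its inverse are uniformly bounded if and only if the norm $c_l$ of the local lifting operator is uniformly bounded. Its proof gives
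\begin{equation}
\label{eq:old}
\kappa(S_P^{-1}S_A)\le c_l^2\,c_b/c_i .
\end{equation}
This lifting condition has since been verified for Biot's model \cite{HLRbiot} and for the Stokes--Darcy system \cite{HKLR}. The most general version that we know of is \cite[Theorem~1]{HLRtime}, in which other inner products on the faces may replace $S_P$. Its hypotheses still imply the lifting condition (see Remark~\ref{rem:compare}). These results therefore supply no preconditioner when the condition fails.

In this paper we construct a reduced preconditioner $M$, equal to $S_P$ plus an explicit positive semidefinite term, for which
\begin{equation}
\label{eq:new}
\kappa(M^{-1}S_A)\le c_b/c_i
\end{equation}
whenever $S_A$ is defined. In fact, all four endpoints of the intervals enclosing the spectrum of $P^{-1}A$ are inherited (Theorem~\ref{thm:main}). The construction extends to nonsymmetric problems (Corollary~\ref{cor:nonsym}). At the cost of a constant factor, it can be carried out with local solves only and can be made to preserve block diagonal structure (Theorems~\ref{thm:W} and~\ref{thm:block}). For $S_P$ itself, we replace $c_l^2$ in \eqref{eq:old} by $c_l$, which is optimal, and we match the large eigenvalues of $S_P^{-1}S_A$ one by one with the small eigenvalues of the cell problems (Theorem~\ref{thm:sharp}).

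Several ingredients have precedents. Positive definite preconditioners built from moduli of eigenvalues are studied in \cite{VK}, low-rank corrections of Schur complement preconditioners in \cite{LXS}, and the selection of modes by local eigenvalue problems in \cite{GenEO}. The weight in Theorem~\ref{thm:main} was suggested by the description of symmetric norm-preserving completions due to Krein and to Davis, Kahan, and Weinberger \cite{DKW}, although our proof does not use it. Other borrowed ideas are credited where they appear.

The general theory is in Section~\ref{s:theory}. Section~\ref{s:appl} applies it to the Darcy and Stokes discretizations considered in \cite{HLR}. Section~\ref{s:examples} gives examples showing that the bounds are attained, and Section~\ref{s:concl} concludes.

\section{Parameter-robust preconditioning}
\label{s:theory}

Section~\ref{ss:MW} fixes notation, and Section~\ref{ss:main} contains the main theorem. Section~\ref{ss:explicit} gives versions that avoid eigenvalue problems, and Section~\ref{ss:lifting} returns to the uncorrected preconditioner.

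\subsection{The Mardal--Winther framework}
\label{ss:MW}

All spaces are real and finite dimensional. We identify operators with matrices and write $\langle\cdot,\cdot\rangle$ for duality pairings. For symmetric matrices, $T_1\preceq T_2$ means that $T_2-T_1$ is positive semidefinite. A symmetric positive definite (SPD) matrix $T$ defines the norm $\norm{x}_T:=\langle Tx,x\rangle^{1/2}$, whose dual norm is $\norm{\cdot}_{T^{-1}}$.

For symmetric $S$, let $\mu_{\min}(T^{-1}S)$ and $\mu_{\max}(T^{-1}S)$ be the smallest and largest \emph{moduli} of the eigenvalues of $T^{-1}S$, and let $\kappa:=\mu_{\max}/\mu_{\min}$. These two moduli are the extreme values of $\norm{Sx}_{T^{-1}}/\norm{x}_T$. Hence, for SPD matrices $T_1$ and $T_2$,
\begin{equation}
\label{eq:compare}
T_1\preceq c\,T_2
\quad\Longrightarrow\quad
\mu_\bullet(T_2^{-1}S)\le c\,\mu_\bullet(T_1^{-1}S),
\qquad \bullet\in\{\min,\max\}.
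\end{equation}

Let $A,P:\bs X_h\to\bs X_h^*$, with $A$ symmetric and $P$ SPD. Boundedness and inf-sup stability of $A$, with constants $0<c_i\le c_b$, mean that
\begin{equation}
\label{eq:wp}
c_i\norm{\bs x}_P\le\norm{A\bs x}_{P^{-1}}\le c_b\norm{\bs x}_P
\qquad\forall\bs x\in\bs X_h .
\end{equation}
We assume \eqref{eq:wp} throughout this section. A constant is called uniform if it depends on neither the mesh size nor the model parameters. If $c_i$ and $c_b$ are uniform, then $P$ is a parameter-robust preconditioner \cite{MW}.

Convergence estimates for MINRES can use the finer information
\begin{equation}
\label{eq:intervals}
\sigma(P^{-1}A)\subset\mathcal I:=[-c_b^-,-c_i^-]\cup[c_i^+,c_b^+],
\qquad 0<c_i^\pm\le c_b^\pm,
\end{equation}
where $\sigma$ denotes the spectrum. Condition \eqref{eq:wp} is the case $c_i^\pm=c_i$, $c_b^\pm=c_b$.

For saddle point matrices we will use the following form of a criterion of Zulehner \cite{Zul}. We prove it in order to have explicit constants.

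\begin{lemma}
\label{lem:saddle}
Let $C,G\succeq0$, let $T_u,T_p$ be SPD, and let $c_1>0$ and $c_2\ge1$. Assume that
\begin{gather*}
C\preceq c_2T_u,\qquad G\preceq c_2T_p,\qquad B^TT_p^{-1}B\preceq c_2^2T_u,
\\
C+B^TT_p^{-1}B\succeq c_1T_u,\qquad G+BT_u^{-1}B^T\succeq c_1T_p .
\end{gather*}
Then every eigenvalue $\lambda$ of $\diag(T_u,T_p)^{-1}\left[\begin{smallmatrix}C&B^T\\B&-G\end{smallmatrix}\right]$ satisfies $|\lambda|\le2c_2$ and $|\lambda|(|\lambda|+c_2)\ge c_1$.
\end{lemma}

\begin{proof}
Choose bases in which $T_u$ and $T_p$ are identity matrices. The block diagonal and off-diagonal parts of the matrix each have norm at most $c_2$, so $|\lambda|\le2c_2$. Let $(u,p)$ be an eigenvector. If $\lambda>0$, then $p=(G+\lambda I)^{-1}Bu$. Thus $u\ne0$ and
\[
\lambda|u|^2=u^TCu+u^TB^T(G+\lambda I)^{-1}Bu
\ge\frac{u^T(C+B^TB)u}{\lambda+c_2}\ge\frac{c_1|u|^2}{\lambda+c_2}.
\]
If $\lambda<0$, we eliminate $u=-(C+|\lambda|I)^{-1}B^Tp$ and argue in the same way. If $\lambda=0$, the two equations give $u^TCu+p^TGp=0$. Then $Cu=0$ and $Gp=0$, and hence $B^Tp=0$ and $Bu=0$. The hypotheses force $(u,p)=0$, so this case does not occur.
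\end{proof}

\subsection{Preconditioning after static condensation}
\label{ss:main}

Let $\bs X_h=X_h\times\bar X_h$, where the cell space $X_h$ has dimension $N\ge1$ and the face space $\bar X_h$ has dimension $\bar N\ge1$. Partition
\[
A=\begin{bmatrix}A_{11}&A_{21}^T\\A_{21}&A_{22}\end{bmatrix},
\qquad
P=\begin{bmatrix}P_{11}&P_{21}^T\\P_{21}&P_{22}\end{bmatrix}.
\]
We assume that $A_{11}$ is invertible, as static condensation requires, and set
\[
S_A:=A_{22}-A_{21}A_{11}^{-1}A_{21}^T,
\qquad
S_P:=P_{22}-P_{21}P_{11}^{-1}P_{21}^T .
\]
A face vector has two natural extensions to the cells,
\[
E\bar x:=(-A_{11}^{-1}A_{21}^T\bar x,\bar x),
\qquad
H\bar x:=(-P_{11}^{-1}P_{21}^T\bar x,\bar x).
\]
The second has minimal norm: $\norm{\bar x}_{S_P}=\norm{H\bar x}_P=\min_x\norm{(x,\bar x)}_P$. The \emph{lifting condition} of \cite{HLR} asks for a uniform bound on the norm of the first,
\begin{equation}
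\label{eq:cl}
c_l:=\sup_{\bar x\ne0}\frac{\norm{E\bar x}_P}{\norm{\bar x}_{S_P}} .
\end{equation}

Our corrections measure the residual of $H\bar x$ in the cell equations. This residual is $R\bar x$, where
\begin{equation}
\label{eq:R}
R:=A_{21}^T-A_{11}P_{11}^{-1}P_{21}^T:\bar X_h\to X_h^* .
\end{equation}
Every $\bs x\in\bs X_h$ can be written uniquely as $(x,0)+H\bar x$. We call $(x,\bar x)$ the \emph{split coordinates} of $\bs x$. With $D:=H^TAH$, we have in these coordinates
\begin{equation}
\label{eq:split}
P=\begin{bmatrix}P_{11}&0\\0&S_P\end{bmatrix},
\quad
A=\begin{bmatrix}A_{11}&R\\R^T&D\end{bmatrix},
\quad
E=\begin{bmatrix}-A_{11}^{-1}R\\I\end{bmatrix},
\quad
S_A=D-R^TA_{11}^{-1}R .
\end{equation}

Finally, consider the eigenvalue problem for the cell unknowns,
\begin{equation}
\label{eq:eig}
A_{11}\varphi_j=\lambda_jP_{11}\varphi_j,
\qquad
\langle P_{11}\varphi_i,\varphi_j\rangle=\delta_{ij},
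\qquad
0<|\lambda_1|\le\dots\le|\lambda_N|,
\end{equation}
and define
\[
r_j:=R^T\varphi_j=(A_{21}-\lambda_jP_{21})\varphi_j\in\bar X_h^* .
\]
In the basis $\{\varphi_j\}$ we have $P_{11}=I$ and $A_{11}=\diag(\lambda_j)$, and the rows of $R$ are the $r_j^T$. The number $|\lambda_1|$ is the inf-sup constant of the cell problems. Our main theorem assumes no bound on $|\lambda_1|$ or on $c_l$.

\begin{theorem}
\label{thm:main}
Let $A$ be symmetric with $A_{11}$ invertible, let $P$ be SPD, and assume \eqref{eq:intervals}. Define
\begin{equation}
\label{eq:M}
M:=S_P+\sum_{j=1}^N\omega(\lambda_j)\,r_jr_j^T,
\qquad
\omega(\lambda):=
\begin{cases}
\dfrac1{\lambda(\lambda+c_b^-)}&\text{if }\lambda>0,\\[3mm]
\dfrac1{|\lambda|(|\lambda|+c_b^+)}&\text{if }\lambda<0.
\end{cases}
\end{equation}
Then $M$ is SPD and
\[
\sigma(M^{-1}S_A)\subset[-c_b^-,-c_i^-]\cup[c_i^+,c_b^+].
\]
In particular, under \eqref{eq:wp} the choice $c_b^\pm=c_b$ gives $\kappa(M^{-1}S_A)\le c_b/c_i$.
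\end{theorem}

\begin{proof}
The weights $\omega_j:=\omega(\lambda_j)$ are positive, so $M$ is SPD and the spectrum of $M^{-1}S_A$ is real. We use split coordinates with $x=\sum_jt_j\varphi_j$, and write $\rho_j:=\langle r_j,\bar x\rangle$. By \eqref{eq:split},
\begin{equation}
\label{eq:SAmodes}
S_A\bar x=D\bar x-\sum_j\lambda_j^{-1}\rho_jr_j .
\end{equation}

\textbf{Step 1.} We first treat the outer endpoints. Put $b:=c_b^+$, so that $A\preceq bP$. Given $\bar x$, choose $t_j=\rho_j/(b+|\lambda_j|)$ if $\lambda_j<0$, and $t_j=0$ otherwise. Then
\begin{align*}
0\ge\langle(A-bP)\bs x,\bs x\rangle
&=\sum_j\big((\lambda_j-b)t_j^2+2t_j\rho_j\big)+\langle D\bar x,\bar x\rangle-b\norm{\bar x}_{S_P}^2
\\
&=\sum_{\lambda_j<0}\frac{\rho_j^2}{b+|\lambda_j|}+\langle D\bar x,\bar x\rangle-b\norm{\bar x}_{S_P}^2 .
\end{align*}
We pair \eqref{eq:SAmodes} with $\bar x$, insert this bound on $\langle D\bar x,\bar x\rangle$, and drop the terms with $\lambda_j>0$, which are nonpositive:
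\[
\langle S_A\bar x,\bar x\rangle
\le b\norm{\bar x}_{S_P}^2+\sum_{\lambda_j<0}\Big(\frac1{|\lambda_j|}-\frac1{b+|\lambda_j|}\Big)\rho_j^2
=b\Big(\norm{\bar x}_{S_P}^2+\sum_{\lambda_j<0}\omega_j\rho_j^2\Big)
\le b\norm{\bar x}_M^2 .
\]
Thus $S_A\preceq c_b^+M$. Replacing $A$ by $-A$ interchanges $c_b^+$ and $c_b^-$ and changes the signs of $\lambda_j$ and $r_j$, so it leaves $M$ unchanged. Therefore also $-S_A\preceq c_b^-M$.

\textbf{Step 2.} We now treat the inner endpoints. Suppose that $S_A\bar x=\mu M\bar x$ with $\bar x\ne0$ and $-c_i^-<\mu<c_i^+$. Define
\[
\theta_j:=\frac{\lambda_j}{\lambda_j+c_b^-+\mu}\quad\text{if }\lambda_j>0,
\qquad
\theta_j:=\frac{|\lambda_j|}{|\lambda_j|+c_b^+-\mu}\quad\text{if }\lambda_j<0 .
\]
Since $-c_b^-<\mu<c_b^+$, we have $0<\theta_j<1$. In both cases $\omega_j=1/(\lambda_je_j)$ and $\theta_j=\lambda_j/(e_j+\mu)$, with $e_j=\lambda_j+c_b^-$ and $e_j=\lambda_j-c_b^+$, respectively. Hence
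\[
(\lambda_j-\mu\theta_j)(\lambda_j^{-1}+\mu\omega_j)
=\frac{\lambda_je_j}{e_j+\mu}\cdot\frac{e_j+\mu}{\lambda_je_j}=1 .
\]
Choose $t_j:=-(\lambda_j^{-1}+\mu\omega_j)\rho_j$. The last identity and \eqref{eq:SAmodes} give
\[
\lambda_jt_j+\rho_j=\mu\theta_jt_j,
\qquad
\sum_jt_jr_j+D\bar x=S_A\bar x-\mu\sum_j\omega_j\rho_jr_j=\mu S_P\bar x .
\]
These equations say that $(A-\mu\Theta)\bs x=0$, where $\bs x\ne0$ and $\Theta:=\diag(\theta_1,\dots,\theta_N,S_P)$.

Because $0\preceq\Theta\preceq P$, the matrix $A-\mu\Theta$ lies between $A$ and $A-\mu P$ in the order $\preceq$. Let $a_i$ be the $i$th smallest eigenvalue of $P^{-1}A$. By the min-max principle, the $i$th smallest eigenvalue of $P^{-1}(A-\mu\Theta)$ lies between $a_i$ and $a_i-\mu$. By \eqref{eq:intervals} and the choice of $\mu$, these two numbers are nonzero and have the same sign. So $A-\mu\Theta$ is invertible, which is a contradiction.
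\end{proof}

\begin{remark}[Locality]
\label{rem:local}
Suppose that $A_{11}$ and $P_{11}$ have one diagonal block per cell, and that $A_{21}$ and $P_{21}$ couple each cell only to its own faces. Then \eqref{eq:eig} splits into one small problem per cell, and each $r_jr_j^T$ couples only faces of a single cell. The correction is thus assembled cell by cell, within the stencil used for $S_A$. It requires upper bounds $c_b^\pm$, but no knowledge of the inf-sup constants.
\end{remark}

\begin{remark}[Comparison with \cite{HLRtime}]
\label{rem:compare}
Theorem~1 of \cite{HLRtime} shows that an SPD matrix $\bar P$ is a robust preconditioner for $S_A$ if $c\norm{\bar x}_{\bar P}\le\norm{(x,\bar x)}_P$ and $\norm{E\bar x}_P\le c'\norm{\bar x}_{\bar P}$ for all $x$ and $\bar x$, with $c$ and $c'$ uniform. Minimizing the first inequality over $x$ shows that these hypotheses imply $c_l\le c'/c$. Theorem~\ref{thm:main} applies also when $c_l$ is unbounded.
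\end{remark}

\begin{remark}[Solving with $M$]
Take $c_b^\pm=c_b$ and use the basis $\{\varphi_j\}$. The Woodbury formula gives
\[
M^{-1}=S_P^{-1}-S_P^{-1}R^TJ^{-1}RS_P^{-1},
\qquad
J:=\diag(\lambda_j^2+c_b|\lambda_j|)+RS_P^{-1}R^T .
\]
Applying \eqref{eq:wp} to vectors $(x,0)$ yields
\begin{equation}
\label{eq:column}
c_i^2I\preceq\diag(\lambda_j^2)+RS_P^{-1}R^T\preceq c_b^2I .
\end{equation}
Hence $c_i^2I\preceq J\preceq2c_b^2I$. A solve with $M$ therefore reduces to solves with $S_P$ and an SPD system whose condition number is bounded independently of $c_l$.
\end{remark}

The symmetry assumption can be dropped if the trial and test spaces carry separate norms.

\begin{corollary}
\label{cor:nonsym}
Let $A=\left[\begin{smallmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{smallmatrix}\right]$ be a square matrix with $A_{11}$ invertible, and let $S_A:=A_{22}-A_{21}A_{11}^{-1}A_{12}$. Let $P$ and $\tilde P$ be SPD, and assume that $c_i\norm{\bs x}_P\le\norm{A\bs x}_{\tilde P^{-1}}\le c_b\norm{\bs x}_P$ for all $\bs x$. Let
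\[
A_{11}\varphi_j=s_j\tilde P_{11}\psi_j,
\qquad
A_{11}^T\psi_j=s_jP_{11}\varphi_j,
\qquad s_j>0,
\]
be a singular value decomposition, with $\{\varphi_j\}$ orthonormal for $P_{11}$ and $\{\psi_j\}$ orthonormal for $\tilde P_{11}$. Put $g_j:=A_{12}^T\psi_j-s_jP_{21}\varphi_j$ and $\tilde g_j:=A_{21}\varphi_j-s_j\tilde P_{21}\psi_j$, and define
\[
M:=S_P+\sum_j\frac{g_jg_j^T}{s_j(s_j+c_b)},
\qquad
\tilde M:=S_{\tilde P}+\sum_j\frac{\tilde g_j\tilde g_j^T}{s_j(s_j+c_b)} .
\]
Then $c_i\norm{\bar x}_M\le\norm{S_A\bar x}_{\tilde M^{-1}}\le c_b\norm{\bar x}_M$ for all $\bar x$.
\end{corollary}

\begin{proof}
The symmetric matrix $\left[\begin{smallmatrix}0&A^T\\A&0\end{smallmatrix}\right]$ satisfies \eqref{eq:wp} with respect to $\diag(P,\tilde P)$. Its reduced matrix is $\left[\begin{smallmatrix}0&S_A^T\\S_A&0\end{smallmatrix}\right]$. Its cell eigenvalues are $\pm s_j$, with eigenvectors $(\varphi_j,\pm\psi_j)/\sqrt2$, and the corresponding vectors $r_j$ are $(\pm g_j,\tilde g_j)/\sqrt2$. The off-diagonal blocks cancel when the two signs are summed in \eqref{eq:M}. The preconditioner of Theorem~\ref{thm:main} is therefore $\diag(M,\tilde M)$, and the result follows.
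\end{proof}

\subsection{Corrections without eigenvalue problems}
\label{ss:explicit}

In place of \eqref{eq:eig} one may use any norm that is weaker than $\norm{\cdot}_{P_{11}}$ and in which the cell problems are well-posed.

\begin{theorem}
\label{thm:W}
Assume \eqref{eq:wp}. Let $W\preceq P_{11}$ be SPD, and let $0<\beta\le\alpha$ be such that
\[
\beta\norm{x}_W\le\norm{A_{11}x}_{W^{-1}}\le\alpha\norm{x}_W\qquad\forall x\in X_h .
\]
Define $M_W:=S_P+\alpha^{-2}R^TW^{-1}R$. Then every eigenvalue $\mu$ of $M_W^{-1}S_A$ satisfies
\[
\frac{\alpha c_i}{\alpha+c_i}\le|\mu|\le\max\{c_b,\alpha^2/\beta\}.
\]
\end{theorem}

\begin{proof}
Let $S_A\bar x=\mu M_W\bar x$ with $\bar x\ne0$. Put $s:=\norm{\bar x}_{S_P}$ and $t:=\alpha^{-1}\norm{R\bar x}_{W^{-1}}$, so that $\norm{\bar x}_{M_W}^2=s^2+t^2$. By \eqref{eq:split}, $|\langle S_A\bar x,\bar x\rangle|\le c_bs^2+\beta^{-1}\alpha^2t^2$. This proves the upper bound.

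For the lower bound, let $x:=-A_{11}^{-1}R\bar x$ and $z:=\mu\alpha^{-2}W^{-1}R\bar x$. Then $\norm{x}_W\ge t$ and $\norm{z}_W=|\mu|t/\alpha$. In split coordinates,
\[
A(x-z,\bar x)=(-A_{11}z,\;S_A\bar x-R^Tz)=(-A_{11}z,\;\mu S_P\bar x).
\]
Using \eqref{eq:wp}, together with $W\preceq P_{11}$ and $P_{11}^{-1}\preceq W^{-1}$, we obtain
\[
c_i^2\big(\norm{x-z}_W^2+s^2\big)\le\norm{A_{11}z}_{W^{-1}}^2+\mu^2s^2\le\mu^2(t^2+s^2).
\]
If $|\mu|\ge\alpha$, there is nothing to prove. Otherwise the left-hand side is at least $c_i^2(1-|\mu|/\alpha)^2(t^2+s^2)$. Hence $c_i(1-|\mu|/\alpha)\le|\mu|$, which is the stated bound.
\end{proof}

For saddle point problems a suitable $W$ can always be written down, and the correction need not couple the fields. Let $\bs X_h=(V_h\times\bar V_h)\times(Q_h\times\bar Q_h)$, with $X_h=V_h\times Q_h$ and $\bar X_h=\bar V_h\times\bar Q_h$. One of the two face spaces may be trivial. Suppose that, when the unknowns are ordered by field,
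\begin{equation}
\label{eq:saddle}
A=\begin{bmatrix}C&B^T\\B&-G\end{bmatrix},
\qquad C,G\succeq0,
\qquad
P=\begin{bmatrix}P^u&0\\0&P^p\end{bmatrix}.
\end{equation}
The subscript $11$ again denotes the cell block of a matrix. We partition $R$ by field and define two cell matrices:
\[
R=\begin{bmatrix}R_{uu}&R_{up}\\R_{pu}&R_{pp}\end{bmatrix},
\qquad
U:=C_{11}+c_b^{-1}B_{11}^T(P^p_{11})^{-1}B_{11},
\qquad
Z:=G_{11}+B_{11}U^{-1}B_{11}^T .
\]
Both $U$ and $Z$ are SPD. Indeed, $\langle Uv,v\rangle=0$ implies $A_{11}(v,0)=0$, and $\langle Zq,q\rangle=0$ implies $A_{11}(0,q)=0$.

\begin{theorem}
\label{thm:block}
Assume \eqref{eq:wp} and \eqref{eq:saddle}, with $A_{11}$ invertible, and define
\[
M_{\rm b}:=
\begin{bmatrix}
S_{P^u}+c_b^{-1}R_{pu}^TZ^{-1}R_{pu}&0\\
0&S_{P^p}+c_b^{-1}R_{up}^TU^{-1}R_{up}
\end{bmatrix}.
\]
Then every eigenvalue $\mu$ of $M_{\rm b}^{-1}S_A$ satisfies $c_i/13\le|\mu|\le7c_b$.
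\end{theorem}

\begin{proof}
Replacing $P$ by $c_bP$ changes $(c_i,c_b)$ to $(c_i/c_b,1)$, leaves $R$, $U$, and $Z$ unchanged, and multiplies $M_{\rm b}$ by $c_b$. We may therefore assume that $c_b=1$.

\textbf{Step 1.} We show that $A_{11}$ is well-posed in the norm given by $Y:=\diag(U,Z)$. Recall that, for SPD $T_1$ and $T_2$, the inequalities $B_{11}^TT_2^{-1}B_{11}\preceq T_1$ and $B_{11}T_1^{-1}B_{11}^T\preceq T_2$ are equivalent.

Boundedness of $A$ gives $C\preceq P^u$, $G\preceq P^p$, and $B_{11}^T(P^p_{11})^{-1}B_{11}\preceq P^u_{11}$. The definition of $U$ gives $B_{11}U^{-1}B_{11}^T\preceq P^p_{11}$. Hence $Y\preceq2P_{11}$. In particular $Z^{-1}\succeq\frac12(P^p_{11})^{-1}$, and so
\[
C_{11}+B_{11}^TZ^{-1}B_{11}\succeq\tfrac12U .
\]
By the definitions we also have $C_{11}\preceq U$, $G_{11}\preceq Z$, $B_{11}^TZ^{-1}B_{11}\preceq U$, and $G_{11}+B_{11}U^{-1}B_{11}^T=Z$. Lemma~\ref{lem:saddle}, with $c_1=\frac12$ and $c_2=1$, shows that the eigenvalues of $Y^{-1}A_{11}$ have modulus in $[\frac13,2]$.

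\textbf{Step 2.} We bound the diagonal blocks of $R$. Since $P$ is block diagonal, so is $H=\diag(H^u,H^p)$. The Cauchy--Schwarz inequality for the semidefinite matrix $C$ gives
\[
\langle R_{uu}\bar v,v\rangle=\langle CH^u\bar v,(v,0)\rangle
\le\langle CH^u\bar v,H^u\bar v\rangle^{1/2}\langle C_{11}v,v\rangle^{1/2}
\le\norm{\bar v}_{S_{P^u}}\norm{v}_U .
\]
Thus $\norm{R_{uu}\bar v}_{U^{-1}}\le\norm{\bar v}_{S_{P^u}}$. In the same way, $\norm{R_{pp}\bar q}_{Z^{-1}}\le\norm{\bar q}_{S_{P^p}}$. For $\bar x=(\bar v,\bar q)$ put
\[
s:=\norm{\bar x}_{S_P},\qquad t:=\norm{R\bar x}_{Y^{-1}},\qquad r:=\norm{(R_{up}\bar q,R_{pu}\bar v)}_{Y^{-1}} .
\]
Then $|t-r|\le s$ and $\norm{\bar x}_{M_{\rm b}}^2=s^2+r^2$.

\textbf{Step 3.} By \eqref{eq:split} and the previous steps,
\[
|\langle S_A\bar x,\bar x\rangle|\le s^2+3t^2\le s^2+3(s+r)^2\le7(s^2+r^2),
\]
which is the upper bound. For the lower bound, apply Theorem~\ref{thm:W} with $W=Y/2$ and $\alpha=4$. Then $\norm{\bar x}_{M_W}^2=s^2+t^2/8$, and $\mu_{\min}(M_W^{-1}S_A)\ge4c_i/5$ because $c_i\le1$. Since $r^2\le(s+t)^2\le9(s^2+t^2/8)$, we have $M_{\rm b}\preceq10M_W$. By \eqref{eq:compare}, $\mu_{\min}(M_{\rm b}^{-1}S_A)\ge2c_i/25\ge c_i/13$.
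\end{proof}

\subsection{The uncorrected preconditioner}
\label{ss:lifting}

We now determine what is lost if no correction is made. Let $\mu_1,\dots,\mu_{\bar N}$ be the eigenvalues of $S_P^{-1}S_A$, ordered so that $|\mu_1|\ge\dots\ge|\mu_{\bar N}|$.

\begin{theorem}
\label{thm:sharp}
Assume \eqref{eq:wp}, with $A_{11}$ invertible. Then $|\mu_{\bar N}|\ge c_i$, and
\begin{equation}
\label{eq:sharp}
c_ic_l\le|\mu_1|\le c_bc_l,
\qquad
c_i\le c_l|\lambda_1|\le c_b,
\qquad
c_i^2\le|\lambda_j\mu_j|\le c_b^2
\end{equation}
for $1\le j\le\min\{N,\bar N\}$. In particular,
\[
\kappa(S_P^{-1}S_A)\le c_l\,c_b/c_i .
\]
If $c_i$ and $c_b$ are uniform, the lifting condition holds if and only if $|\lambda_1|$ is uniformly bounded away from zero.
\end{theorem}

\begin{proof}
Use split coordinates, with bases in which $P_{11}$ and $S_P$ are identity matrices. Write $s_j(\cdot)$ for the $j$th largest singular value. By \eqref{eq:wp} and the min-max principle,
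\begin{equation}
\label{eq:sv}
c_i\,s_j(T)\le s_j(AT)\le c_b\,s_j(T)
\end{equation}
for every matrix $T$ with $N+\bar N$ rows. Put $L:=A_{11}^{-1}R$. By \eqref{eq:split},
\[
E=\begin{bmatrix}-L\\I\end{bmatrix},
\qquad
AE=\begin{bmatrix}0\\S_A\end{bmatrix},
\qquad
E':=A\begin{bmatrix}A_{11}^{-1}\\0\end{bmatrix}=\begin{bmatrix}I\\L^T\end{bmatrix}.
\]
Since $E^TE=I+L^TL\succeq I$, \eqref{eq:sv} gives $|\mu_{\bar N}|\ge c_i$. Moreover, $(E')^TE'=I+LL^T$. So for $j\le\min\{N,\bar N\}$ the matrices $E$ and $E'$ have the same $j$th singular value $\ell_j:=(1+s_j(L)^2)^{1/2}$, and $\ell_1=c_l$. Applying \eqref{eq:sv} to the two products above, with $s_j(S_A)=|\mu_j|$ and $s_j(A_{11}^{-1})=1/|\lambda_j|$, we find
\[
c_i\ell_j\le|\mu_j|\le c_b\ell_j,
\qquad
c_i/|\lambda_j|\le\ell_j\le c_b/|\lambda_j| .
\]
All the assertions follow.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sharp} contains both implications of \cite[Theorem~1]{HLR}. The bounds $|\mu_{\bar N}|\ge c_i$ and $|\mu_1|\ge c_ic_l$ already appear in the proof given there, alongside $|\mu_1|\le c_bc_l^2$. The bound $c_l\le c_b/|\lambda_1|$ is the estimate of Xu and Zikatanov \cite{XZ} for the Galerkin projection onto $X_h\times\{0\}$. The last estimate in \eqref{eq:sharp} can be viewed as a quantitative form of the nullity theorem \cite{FM}.
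\end{remark}

It follows that only the nearly singular cell modes need to be corrected. Up to a factor of two, their number is also the least rank of any correction that removes the large eigenvalues.

\begin{corollary}
\label{cor:rank}
Assume \eqref{eq:wp}, with $A_{11}$ invertible.
\begin{itemize}
\item[(a)] Take $c_b^\pm=c_b$ in \eqref{eq:M}, let $0<\tau\le c_b$, and set $M_\tau:=S_P+\sum_{|\lambda_j|<\tau}\omega(\lambda_j)r_jr_j^T$. Then every eigenvalue $\mu$ of $M_\tau^{-1}S_A$ satisfies $c_i\le|\mu|\le c_b^2/\tau$.
\item[(b)] Let $\widehat M$ be SPD, and let $\widehat M-S_P$ have rank at most $m$, where $2m+1\le\min\{N,\bar N\}$. Then $\mu_{\max}(\widehat M^{-1}S_A)\ge c_i^2/|\lambda_{2m+1}|$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) With $\omega_j$ and $\rho_j$ as in the proof of Theorem~\ref{thm:main}, let $\Sigma:=\sum_{|\lambda_j|\ge\tau}\omega_j\rho_j^2$. By \eqref{eq:column}, $\norm{\sum_jt_jr_j}_{S_P^{-1}}^2\le\sum_j(c_b^2-\lambda_j^2)t_j^2$ for all coefficients $t_j$. Choose $t_j=\omega_j\rho_j$ if $|\lambda_j|\ge\tau$, and $t_j=0$ otherwise. Since $(c_b^2-\lambda_j^2)\omega_j=c_b/|\lambda_j|-1$,
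\[
\Sigma^2=\Big\langle\sum_jt_jr_j,\bar x\Big\rangle^2\le(c_b/\tau-1)\,\Sigma\,\norm{\bar x}_{S_P}^2 .
\]
Therefore $M_\tau\preceq M\preceq(c_b/\tau)M_\tau$. Now apply Theorem~\ref{thm:main} and \eqref{eq:compare}.

(b) At least $m+1$ of the numbers $\mu_1,\dots,\mu_{2m+1}$ have the same sign. The span of their eigenvectors contains a nonzero $\bar x$ in the kernel of $\widehat M-S_P$. For this vector,
\[
|\langle S_A\bar x,\bar x\rangle|\ge|\mu_{2m+1}|\norm{\bar x}_{S_P}^2=|\mu_{2m+1}|\norm{\bar x}_{\widehat M}^2 .
\]
The claim follows from \eqref{eq:sharp}.
\end{proof}

\section{Application to the Darcy and Stokes problems}
\label{s:appl}

We consider two situations from \cite{HLR} in which the lifting constant is not under control. For the Darcy problem it grows under mesh refinement, and for the Stokes problem it grows with the penalty parameter.

\subsection{Preliminaries}
\label{ss:prelim}

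Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded, connected Lipschitz polytope. Let $\Th$ be a conforming, shape-regular simplicial mesh with at least two cells. We denote by $h_K$ and $h_F$ the diameters of a cell $K$ and a face $F$, by $h$ the largest $h_K$, and by $n$ the outward unit normal on $\partial K$. Sums over all cells of the $L^2$ inner products on $K$ and on $\partial K$ are written $(\cdot,\cdot)_{\Th}$ and $\langle\cdot,\cdot\rangle_{\partial\Th}$, with norms $\norm{\cdot}_{\Th}$ and $\norm{\cdot}_{\partial\Th}$. Derivatives are taken cell by cell.

Fix $k\ge1$. The cell spaces $V_h$ and $Q_h$ consist of discontinuous functions that lie in $[\mathbb P_k(K)]^d$ and $\mathbb P_{k-1}(K)$, respectively, on each cell. The face spaces $\bar V_h$ and $\bar Q_h$ consist of functions that lie in $[\mathbb P_k(F)]^d$ and $\mathbb P_k(F)$ on each face. Functions in $\bar V_h$ vanish on $\partial\Omega$. We also need the subspaces
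\[
\bar Q_h^0:=\{\bar q\in\bar Q_h:\bar q=0\text{ on }\partial\Omega\},
\qquad
\bar Q_h^\perp:=\{\bar q\in\bar Q_h:\langle h_K\bar q,1\rangle_{\partial\Th}=0\}.
\]
We write $\bs v=(v,\bar v)$ and $\bs q=(q,\bar q)$, and define
\begin{gather*}
b_h(v,\bs q):=-(q,\nabla\cdot v)_{\Th}+\langle\bar q,v\cdot n\rangle_{\partial\Th},
\\
\tnorm{\bs q}_0^2:=\norm{q}_{\Th}^2+\norm{h_K^{1/2}\bar q}_{\partial\Th}^2,
\qquad
|\bs q|_{1,K}^2:=\norm{\nabla q}_K^2+h_K^{-1}\norm{q-\bar q}_{\partial K}^2 .
\end{gather*}
The constants hidden in $\lesssim$, $\gtrsim$, and $\simeq$ depend only on $\Omega$, $k$, and the shape regularity. Between symmetric matrices, these symbols compare quadratic forms.

We use the following standard estimate (cf.\ \cite[Lemma~4]{KLLS}), in which $v$ is extended by zero outside $K$:
\begin{equation}
\label{eq:bdm}
\sup_{0\ne v\in[\mathbb P_k(K)]^d}\frac{b_h(v,\bs q)}{\norm{v}_K}\gtrsim|\bs q|_{1,K}
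\qquad\forall\bs q\in Q_h\times\bar Q_h,\quad K\in\Th .
\end{equation}
To obtain it, use the Brezzi--Douglas--Marini (BDM) degrees of freedom \cite{BBF} to choose $v$ with $v\cdot n=h_K^{-1}(\bar q-q)$ and with the interior moments of $\nabla q$. Integration by parts gives $b_h(v,\bs q)=|\bs q|_{1,K}^2$, and scaling gives $\norm{v}_K\lesssim|\bs q|_{1,K}$.

\subsection{The Darcy problem}
\label{ss:darcy}

Let $\xi,\gamma>0$ be constants. We consider $\xi^{-1}u+\nabla p=0$ and $\nabla\cdot u+\gamma p=f$ in $\Omega$, with $p=0$ on $\partial\Omega$. The hybrid BDM method has $X_h=V_h\times Q_h$ and $\bar X_h=\bar Q_h^0$. Written symmetrically, its bilinear form is
\[
a_h((u,\bs p),(v,\bs q)):=\xi^{-1}(u,v)_{\Th}+b_h(v,\bs p)+b_h(u,\bs q)-\gamma(p,q)_{\Th} .
\]
Let $\delta:=\max\{\xi,\gamma\}$, and define $P=\diag(P^u,P^p)$ by
\begin{equation}
\label{eq:darcyP}
\begin{split}
\norm{v}_{P^u}^2&:=\xi^{-1}\norm{v}_{\Th}^2+\delta^{-1}\norm{\nabla\cdot v}_{\Th}^2+\xi^{-1}\sum_{F\not\subset\partial\Omega}h_F^{-1}\norm{[\![v\cdot n]\!]}_F^2,
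\\
\norm{\bs q}_{P^p}^2&:=\delta\norm{q}_{\Th}^2+\xi\norm{h_K^{1/2}\bar q}_{\partial\Th}^2,
\end{split}
\end{equation}
where $[\![v\cdot n]\!]$ is the jump of the normal component. This is the counterexample of \cite[Sections 3.2.3 and 4.1.3]{HLR}, where the loss of robustness under condensation was shown by numerical experiment.

\begin{lemma}
\label{lem:darcy}
For the norm \eqref{eq:darcyP}, condition \eqref{eq:wp} holds with $c_i\simeq c_b\simeq1$, and $A_{11}$ is invertible. However, $c_l\gtrsim h^{-1}$.
\end{lemma}

\begin{proof}
The proof is given in Appendix~\ref{ap:darcy}.
\end{proof}

Neither \cite{HLR} nor \cite{HLRtime} therefore yields a robust reduced preconditioner from this norm. Theorem~\ref{thm:block} does. The result is a sum of cell contributions, even though $P^u$ couples neighbouring cells.

\begin{theorem}
\label{thm:darcy}
Define $M_D$ on $\bar Q_h^0$ by
\[
\norm{\bar q}_{M_D}^2:=\sum_{K\in\Th}\bigg(\xi h_K\norm{\bar q}_{\partial K}^2
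+\sup_{0\ne v\in[\mathbb P_k(K)]^d}\frac{\langle\bar q,v\cdot n\rangle_{\partial K}^2}{\xi^{-1}\norm{v}_K^2+\delta^{-1}\norm{\nabla\cdot v}_K^2}\bigg).
\]
Then $\kappa(M_D^{-1}S_A)\lesssim1$, uniformly in $h$, $\xi$, and $\gamma$.
\end{theorem}

\begin{proof}
There is no face velocity and $P_{21}=0$, so $\langle R_{up}\bar q,v\rangle=\langle\bar q,v\cdot n\rangle_{\partial\Th}$. Since $\nabla\cdot V_h\subset Q_h$, we have $c_b\norm{v}_U^2=c_b\xi^{-1}\norm{v}_{\Th}^2+\delta^{-1}\norm{\nabla\cdot v}_{\Th}^2$. By Lemma~\ref{lem:darcy}, it follows that $M_D\simeq M_{\rm b}$. Theorem~\ref{thm:block} and \eqref{eq:compare} complete the proof.
\end{proof}

\subsection{The Stokes problem}
\label{ss:stokes}

We consider the HDG method of \cite{RW17} for the Stokes equations with no-slip boundary conditions, in the form used in \cite[Section~3.3]{HLR}. Here $X_h=V_h\times Q_h$ and $\bar X_h=\bar V_h\times\bar Q_h^\perp$. The constraint in $\bar Q_h^\perp$ removes the constant pressure without affecting the cell problems. With viscosity parameter $\nu>0$ and penalty parameter $\eta$, the bilinear form is
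\begin{align*}
a_h((\bs u,\bs p),(\bs v,\bs q))&:=c_h(\bs u,\bs v)+b_h(v,\bs p)+b_h(u,\bs q),
\\
c_h(\bs u,\bs v)&:=\nu(\varepsilon(u),\varepsilon(v))_{\Th}+\nu\eta\langle h_K^{-1}(u-\bar u),v-\bar v\rangle_{\partial\Th}
\\
&\qquad-\nu\langle\varepsilon(u)n,v-\bar v\rangle_{\partial\Th}-\nu\langle\varepsilon(v)n,u-\bar u\rangle_{\partial\Th},
\end{align*}
where $\varepsilon$ is the symmetric gradient. Define
\[
\tnorm{\bs v}_v^2:=\nu\norm{\varepsilon(v)}_{\Th}^2+\nu\eta\norm{h_K^{-1/2}(v-\bar v)}_{\partial\Th}^2 .
\]
Let $c_t$ be the constant in the discrete trace inequality $h_K^{1/2}\norm{\varepsilon(v)n}_{\partial K}\le c_t\norm{\varepsilon(v)}_K$, and let $\eta_0:=\max\{1,4c_t^2\}$. For $\eta\ge\eta_0$, Young's inequality gives
\begin{equation}
\label{eq:coer}
\tfrac12\tnorm{\bs v}_v^2\le c_h(\bs v,\bs v)\le\tfrac32\tnorm{\bs v}_v^2 .
\end{equation}

For a grad-div parameter $\zeta\in[0,\infty]$, define the reduced preconditioner $S_\zeta$ by
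\begin{equation}
\label{eq:Szeta}
\norm{(\bar v,\bar q)}_{S_\zeta}^2:=\min_{v\in V_h}\big(\tnorm{(v,\bar v)}_v^2+\zeta\norm{\nabla\cdot v}_{\Th}^2\big)+(\nu\eta)^{-1}\norm{h_K^{1/2}\bar q}_{\partial\Th}^2 .
\end{equation}
For $\zeta=\infty$, the grad-div term is replaced by the constraint $\nabla\cdot v=0$.

The matrix $S_0$ is the preconditioner analysed in \cite[Section~3.3]{HLR}. The argument there bounds $\mu_{\max}(S_0^{-1}S_A)$ by a multiple of $\eta^2$. Finite $\zeta>0$ is used in the experiments of \cite[Section~4.2]{HLR} on the basis of a norm equivalence whose constant grows with $\zeta/\nu$. The next theorem gives the exact dependence on all three parameters.

\begin{theorem}
\label{thm:stokes}
For all $\nu>0$, $\eta\ge\eta_0$, and $\zeta\in[0,\infty]$,
\[
\kappa(S_\zeta^{-1}S_A)\lesssim1+\frac{\nu\eta}{\nu+\zeta}.
\]
The reverse inequality also holds if $\Th$ has an interior vertex. On such meshes $\kappa(S_0^{-1}S_A)\simeq\eta$, whereas every $\zeta\ge\nu\eta$ gives a bound independent of $h$, $\nu$, $\eta$, and $\zeta$.
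\end{theorem}

\begin{proof}
The proof is given in Appendix~\ref{ap:stokes}.
\end{proof}

\begin{remark}
Rhebergen and Wells \cite{RW22} precondition $S_A$ by its velocity block together with a face pressure mass matrix. That velocity block has the quadratic form $\min\{c_h(\bs v,\bs v):\nabla\cdot v=0\}$. By \eqref{eq:coer}, their preconditioner is equivalent to $S_\infty$ when the mass matrix is weighted as in \eqref{eq:Szeta}. Theorem~\ref{thm:stokes} shows that it is then robust in $\eta$ as well.
\end{remark}

\section{Examples}
\label{s:examples}

The examples in this section are computed in closed form. They show that Theorems~\ref{thm:main} and~\ref{thm:sharp} are sharp.

\subsection{Uniqueness of the weight}
\label{ss:unique}

Let $N=\bar N=1$ and $P=I$. For $\lambda\in(-c_b^-,c_b^+)\setminus\{0\}$, set
\[
A=\begin{bmatrix}\lambda&\rho\\\rho&c_b^+-c_b^--\lambda\end{bmatrix},
\qquad
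\rho:=\sqrt{(c_b^+-\lambda)(\lambda+c_b^-)} .
\]
The eigenvalues of $A$ are $-c_b^-$ and $c_b^+$, so \eqref{eq:intervals} holds with $\mathcal I=\{-c_b^-,c_b^+\}$. Furthermore, $r_1=\rho$ and $S_A=-c_b^+c_b^-/\lambda$.

A positive number $M=1+\omega\rho^2$ satisfies $S_A/M\in\mathcal I$ only if $M=c_b^+/\lambda$ for $\lambda>0$, or $M=c_b^-/|\lambda|$ for $\lambda<0$. Solving for $\omega$ gives the weight in \eqref{eq:M}. On $(-c_b^-,c_b^+)\setminus\{0\}$, it is therefore the only function of $\lambda$ and $c_b^\pm$ for which Theorem~\ref{thm:main} holds.

\subsection{Sharpness of the bounds}

Take $c_b^\pm=c_b$ in Section~\ref{ss:unique}. Then \eqref{eq:wp} holds with $c_i=c_b$, and $c_l=c_b/|\lambda|$ and $|\mu_1|=c_b^2/|\lambda|$. Every inequality in \eqref{eq:sharp} is an equality.

Now fix any $c_i\in(0,c_b]$ and append two uncoupled face unknowns with diagonal entries $c_i$ and $c_b$, keeping $P=I$. Then $S_A=\diag(-c_b^2/\lambda,c_i,c_b)$ and $M=\diag(c_b/|\lambda|,1,1)$. Hence
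\[
\kappa(S_P^{-1}S_A)=c_l\,c_b/c_i,
\qquad
\kappa(M^{-1}S_A)=c_b/c_i .
\]
The first condition number is unbounded as $\lambda\to0$, and \eqref{eq:old} overestimates it by the factor $c_l$. The second does not depend on $\lambda$. No other weight can lower it, because the correction leaves the eigenvalues $c_i$ and $c_b$ untouched.

\section{Conclusions}
\label{s:concl}

Every robust Mardal--Winther preconditioner for a full system yields a reduced preconditioner with the same spectral bounds, provided only that the cell unknowns can be eliminated. The lifting condition decides whether the correction in \eqref{eq:M} may be omitted, and it is equivalent to uniform stability of the cell problems. We used these results to repair a Darcy preconditioner and to obtain a sharp condition number estimate for a family of Stokes preconditioners. Our bounds concern exact or spectrally equivalent solves with the reduced preconditioners. We have not studied multilevel approximations of them, and we report no numerical experiments.

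\appendix

\section{The Darcy problem: Proofs}
\label{ap:darcy}

\begin{proof}[Proof of Lemma~\ref{lem:darcy}]
Uniform well-posedness in the norm \eqref{eq:darcyP} is stated without proof in \cite[Section~3.2.3]{HLR}. We verify it using Lemma~\ref{lem:saddle}. The matrix $A$ has the form \eqref{eq:saddle}, where $B$ represents $b_h$, $\langle Cv,v\rangle=\xi^{-1}\norm{v}_{\Th}^2$, and $\langle G\bs q,\bs q\rangle=\gamma\norm{q}_{\Th}^2$. Clearly $C\preceq P^u$ and $G\preceq P^p$. Since $C_{11}$ and $G_{11}$ are SPD, $A_{11}$ is invertible.

\textbf{Step (i).} For $\bar q\in\bar Q_h^0$,
\[
b_h(v,\bs q)=-(q,\nabla\cdot v)_{\Th}+\sum_{F\not\subset\partial\Omega}\langle\bar q,[\![v\cdot n]\!]\rangle_F .
\]
Here $\nabla\cdot v\in Q_h$ and $[\![v\cdot n]\!]\in\mathbb P_k(F)$. If $K^\pm$ are the cells sharing $F$, it follows that
\[
\norm{Bv}_{(P^p)^{-1}}^2=\delta^{-1}\norm{\nabla\cdot v}_{\Th}^2+\xi^{-1}\sum_{F\not\subset\partial\Omega}(h_{K^+}+h_{K^-})^{-1}\norm{[\![v\cdot n]\!]}_F^2 .
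\]
By shape regularity,
\begin{equation}
\label{eq:darcyu}
C+B^T(P^p)^{-1}B\simeq P^u .
\end{equation}

\textbf{Step (ii).} Let $\bs q\in Q_h\times\bar Q_h^0$. The broken Poincar\'e--Friedrichs inequality \cite{Bre} bounds $\norm{q}_{\Th}^2$ by a multiple of $\norm{\nabla q}_{\Th}^2+\sum_Fh_F^{-1}\norm{[\![q]\!]}_F^2$, where the jump on a boundary face is the trace. Since $\bar q$ is single-valued and vanishes on $\partial\Omega$, the triangle and discrete trace inequalities give $\tnorm{\bs q}_0^2\lesssim\sum_K|\bs q|_{1,K}^2$. Together with \eqref{eq:bdm}, this shows that
\[
\sup_{0\ne v\in V_h}\frac{b_h(v,\bs q)}{\norm{v}_{\Th}}\gtrsim\tnorm{\bs q}_0
\qquad\forall\bs q\in Q_h\times\bar Q_h^0 .
\]
Hence $B$ has a bounded right inverse in these norms. So, given $\bs q$, there is a $v\in V_h$ with $\norm{v}_{\Th}\lesssim\tnorm{\bs q}_0$ and $Bv=(\bs q,\cdot)_0$, where $(\cdot,\cdot)_0$ is the inner product of $\tnorm{\cdot}_0$.

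As $\norm{\cdot}_{P^p}^2\ge\xi\tnorm{\cdot}_0^2$, we have $\norm{Bv}_{(P^p)^{-1}}^2\le\xi^{-1}\tnorm{\bs q}_0^2$. By \eqref{eq:darcyu}, $\norm{v}_{P^u}^2\lesssim\xi^{-1}\tnorm{\bs q}_0^2$. Therefore, for $\bs q\ne0$,
\[
\langle(G+B(P^u)^{-1}B^T)\bs q,\bs q\rangle
\ge\gamma\norm{q}_{\Th}^2+\frac{b_h(v,\bs q)^2}{\norm{v}_{P^u}^2}
\gtrsim\gamma\norm{q}_{\Th}^2+\xi\tnorm{\bs q}_0^2
\ge\norm{\bs q}_{P^p}^2 .
\]
Lemma~\ref{lem:saddle} now gives \eqref{eq:wp} with $c_i\simeq c_b\simeq1$.

\textbf{Step (iii).} Let $F$ be an interior face of a cell $K$. Let $v$ equal the unit normal of $F$ on $K$ and vanish elsewhere, and put $x=(v,0)\in X_h$. Since $\nabla\cdot v=0$ on every cell,
\[
\norm{A_{11}x}_{P_{11}^{-1}}^2\le\xi^{-1}|K|,
\qquad
\norm{x}_{P_{11}}^2\ge\xi^{-1}h_F^{-1}|F|\gtrsim\xi^{-1}h_K^{-2}|K| .
\]
Thus $|\lambda_1|\lesssim h$, and Theorem~\ref{thm:sharp} gives $c_l\ge c_i/|\lambda_1|\gtrsim h^{-1}$.
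\end{proof}

\section{The Stokes problem: Proofs}
\label{ap:stokes}

Let $|\bs v|_1^2:=\norm{\nabla v}_{\Th}^2+\norm{h_K^{-1/2}(v-\bar v)}_{\partial\Th}^2$. Since $\bar v$ and $\bar q$ are single-valued and $\bar v=0$ on $\partial\Omega$,
\begin{equation}
\label{eq:bshift}
b_h(v,\bs q)=-(q,\nabla\cdot v)_{\Th}+\langle\bar q,(v-\bar v)\cdot n\rangle_{\partial\Th} .
\end{equation}
We need a local and a global inf-sup condition, neither of which involves $\nu$ or $\eta$. The global one is a form of \cite[Lemma~1]{RW18}. We prove it for our normalization of the pressure.

\begin{lemma}
\label{lem:infsup}
For all $\bs q=(q,\bar q)\in Q_h\times\bar Q_h^\perp$,
\[
\sup_{0\ne v\in V_h}\frac{b_h(v,(q,0))}{|(v,0)|_1}\gtrsim\norm{q}_{\Th},
\qquad
\mathcal S:=\sup_{0\ne\bs v\in V_h\times\bar V_h}\frac{b_h(v,\bs q)}{|\bs v|_1}\gtrsim\tnorm{\bs q}_0 .
\]
\end{lemma}

\begin{proof}
Inverse and trace inequalities give $|(v,0)|_1\lesssim\norm{h_K^{-1}v}_{\Th}$. So, by \eqref{eq:bdm},
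\begin{equation}
\label{eq:localsum}
\sum_Kh_K^2|\bs q|_{1,K}^2\lesssim\sup_{0\ne v\in V_h}\frac{b_h(v,\bs q)^2}{|(v,0)|_1^2}\le\mathcal S^2 .
\end{equation}
The first claim follows by taking $\bar q=0$ and using the Friedrichs inequality $\norm{q}_K\lesssim h_K|(q,0)|_{1,K}$.

For the second, let $q_\Omega$ be the mean of $q$ over $\Omega$. There is a $w\in[H_0^1(\Omega)]^d$ with $\nabla\cdot w=q_\Omega-q$ and $\norm{\nabla w}_{\Th}\lesssim\norm{q-q_\Omega}_{\Th}$. Let $v$ be its BDM interpolant and $\bar v$ its $L^2$ projection on the faces. The commuting and approximation properties of these operators \cite{BBF} give $b_h(v,\bs q)=\norm{q-q_\Omega}_{\Th}^2$ and $|\bs v|_1\lesssim\norm{\nabla w}_{\Th}$. Hence $\norm{q-q_\Omega}_{\Th}\lesssim\mathcal S$.

Combining this with \eqref{eq:localsum} and the discrete trace inequality gives $\norm{h_K^{1/2}(\bar q-q_\Omega)}_{\partial\Th}\lesssim\mathcal S$. Finally, since $\bar q\in\bar Q_h^\perp$ and $h_K|\partial K|\ge|K|$,
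\[
\norm{h_K^{1/2}(\bar q-q_\Omega)}_{\partial\Th}^2
=\norm{h_K^{1/2}\bar q}_{\partial\Th}^2+\norm{h_K^{1/2}q_\Omega}_{\partial\Th}^2
\ge\norm{h_K^{1/2}\bar q}_{\partial\Th}^2+\norm{q_\Omega}_{\Th}^2 .
\]
These estimates together give $\tnorm{\bs q}_0\lesssim\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stokes}]
The matrix $A$ has the form \eqref{eq:saddle}, where $C$ represents $c_h$, $B$ represents $b_h$, and $G=0$. Put $\vartheta:=1+\nu\eta/(\nu+\zeta)$.

\textbf{Step (i).} We first treat $\zeta=\nu\eta$. Following the augmented Lagrangian idea (see, e.g., \cite{BO}), define $P=\diag(P^u,P^p)$ by
\[
\norm{\bs v}_{P^u}^2:=\tnorm{\bs v}_v^2+\nu\eta\norm{\nabla\cdot v}_{\Th}^2,
\qquad
\norm{\bs q}_{P^p}^2:=(\nu\eta)^{-1}\tnorm{\bs q}_0^2 .
\]
Then $S_P=S_{\nu\eta}$. We check the hypotheses of Lemma~\ref{lem:saddle}. By \eqref{eq:coer} and \eqref{eq:bshift}, $C\preceq\frac32P^u$ and $B^T(P^p)^{-1}B\preceq P^u$. Testing with $\bs q=(-\nabla\cdot v,0)$ gives $\norm{B\bs v}_{(P^p)^{-1}}^2\ge\nu\eta\norm{\nabla\cdot v}_{\Th}^2$, and so $C+B^T(P^p)^{-1}B\succeq\frac12P^u$. Since $\eta\ge1$, we have $\norm{\bs v}_{P^u}^2\lesssim\nu\eta|\bs v|_1^2$. The second estimate of Lemma~\ref{lem:infsup} then gives $B(P^u)^{-1}B^T\gtrsim P^p$. Hence \eqref{eq:wp} holds with $c_i\simeq c_b\simeq1$.

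The same argument applies to $A_{11}$ and $P_{11}$: set $\bar v=0$ and $\bar q=0$, and use the first estimate of Lemma~\ref{lem:infsup}. So $A_{11}$ is invertible and $|\lambda_1|\gtrsim1$. By Theorem~\ref{thm:sharp},
\begin{equation}
\label{eq:nueta}
\mu_{\min}(S_{\nu\eta}^{-1}S_A)\simeq\mu_{\max}(S_{\nu\eta}^{-1}S_A)\simeq1 .
\end{equation}

\textbf{Step (ii).} We compare $S_\zeta$ with $S_{\nu\eta}$. By the first estimate of Lemma~\ref{lem:infsup}, for each $v\in V_h$ there is a $z\in V_h$ with $\nabla\cdot z=\nabla\cdot v$ and $|(z,0)|_1\lesssim\norm{\nabla\cdot v}_{\Th}$. Then $\nabla\cdot(v-z)=0$ and
\[
\tnorm{(v-z,\bar v)}_v^2\lesssim\tnorm{(v,\bar v)}_v^2+\nu\eta\norm{\nabla\cdot v}_{\Th}^2 .
\]
Minimizing over $v$ shows that $S_\zeta\preceq S_\infty\lesssim S_{\nu\eta}$.

Conversely, $\norm{\nabla\cdot v}_{\Th}^2\le d\norm{\varepsilon(v)}_{\Th}^2$, so for finite $\zeta$
\[
\nu\eta\norm{\nabla\cdot v}_{\Th}^2\le\frac{d\,\nu\eta}{\nu+\zeta}\big(\tnorm{\bs v}_v^2+\zeta\norm{\nabla\cdot v}_{\Th}^2\big).
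\]
Hence $S_{\nu\eta}\preceq d\,\vartheta S_\zeta$. This also holds for $\zeta=\infty$, because $S_{\nu\eta}\preceq S_\infty$. From \eqref{eq:compare} and \eqref{eq:nueta} we obtain
\begin{equation}
\label{eq:twobounds}
\mu_{\min}(S_\zeta^{-1}S_A)\gtrsim1,
\qquad
\mu_{\max}(S_\zeta^{-1}S_A)\lesssim\vartheta .
\end{equation}
This proves the upper bound. For the lower bound we may assume that $\zeta<\infty$.

\textbf{Step (iii).} We show that $\mu_{\min}(S_\zeta^{-1}S_A)\le2$. Given $\bar x=(\bar v,\bar q)$, let $v$ be the cell velocity of $E\bar x$. The cell equations give $\nabla\cdot v=0$. Therefore, by \eqref{eq:bshift},
\begin{equation}
\label{eq:energy}
\langle S_A\bar x,\bar x\rangle=\langle AE\bar x,E\bar x\rangle
=c_h(\bs v,\bs v)+2\langle\bar q,(v-\bar v)\cdot n\rangle_{\partial\Th} .
\end{equation}
By \eqref{eq:coer} and the Cauchy--Schwarz inequality,
\[
\langle S_A\bar x,\bar x\rangle\ge\tfrac12\tnorm{\bs v}_v^2-2\norm{\bar x}_{S_\zeta}\tnorm{\bs v}_v\ge-2\norm{\bar x}_{S_\zeta}^2 .
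\]
So every negative eigenvalue of $S_\zeta^{-1}S_A$ has modulus at most $2$.

Negative eigenvalues exist. Indeed, $A$ and $A_{11}$ are invertible saddle point matrices with SPD velocity blocks and zero pressure blocks. They therefore have $\dim Q_h+\dim\bar Q_h^\perp$ and $\dim Q_h$ negative eigenvalues, respectively. As $A$ is congruent to $\diag(A_{11},S_A)$, the matrix $S_A$ has $\dim\bar Q_h^\perp\ge1$ negative eigenvalues.

\textbf{Step (iv).} We show that $\mu_{\max}(S_\zeta^{-1}S_A)\gtrsim\vartheta$. Let $\psi$ be the piecewise linear hat function of an interior vertex. Choose a coordinate direction $e_i$ with $\norm{\partial_i\psi}_{\Th}^2\ge d^{-1}\norm{\nabla\psi}_{\Th}^2$. Let $\bar v$ be the trace of $\psi e_i$ on the faces, and let $\bar x=(\bar v,0)$. Using $\psi e_i$ as a competitor in \eqref{eq:Szeta} gives
\[
\norm{\bar x}_{S_\zeta}^2\le(\nu+\zeta)\norm{\nabla\psi}_{\Th}^2 .
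\]
Let $v$ again be the cell velocity of $E\bar x$. Since $\nabla\cdot v=0$ and $\partial_i\psi$ is constant on each cell, the divergence theorem gives $|K|\,\partial_i\psi|_K=\langle(\bar v-v)\cdot n,1\rangle_{\partial K}$. It follows that $\norm{\partial_i\psi}_K^2\lesssim h_K^{-1}\norm{v-\bar v}_{\partial K}^2$. By \eqref{eq:energy} and \eqref{eq:coer},
\[
\langle S_A\bar x,\bar x\rangle\gtrsim\nu\eta\norm{\nabla\psi}_{\Th}^2\ge\frac{\nu\eta}{\nu+\zeta}\norm{\bar x}_{S_\zeta}^2 .
\]
Together with the first bound in \eqref{eq:twobounds}, this gives $\mu_{\max}(S_\zeta^{-1}S_A)\gtrsim\vartheta$. With Step~(iii), we conclude that $\kappa(S_\zeta^{-1}S_A)\gtrsim\vartheta$.
\end{proof}

\end{document}
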